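# Spectral characterization of sums of commutators in arbitrary ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary ideal $\mathcal J$ of compact operators, we determine when each of the two implications in the spectral characterization of sums of $(\mathcal J,B(\mathcal H))$–commutators is valid. One holds exactly when $\mathcal J$ is logarithmically closed; this removes the countability hypothesis from a theorem of Dykema and Kalton. The other holds exactly when $\mathcal J$ is stable under an explicit truncated tail average, and this strictly weaker condition is necessary and sufficient for all traces on $\mathcal J$ to be spectral. A trace $\tau$, positive or not, is spectral if and only if it extends to the logarithmic envelope of $\mathcal J$, and if and only if $\tau(AB)=\tau(BA)$ whenever both products lie in $\mathcal J$. The last equivalence answers a question of Loreaux and Weiss.

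## Introduction

Throughout, $\mathcal H=\ell^2(\mathbb N)$ and $\mathcal J$ is a nonzero two-sided ideal of $B(\mathcal H)$ consisting of compact operators. Its *commutator subspace*, $\operatorname{Com}\mathcal J$, is spanned by the operators $AB-BA$ with $A\in\mathcal J$ and $B\in B(\mathcal H)$. We identify a bounded sequence with the corresponding diagonal operator, and "decreasing" means nonincreasing. For compact $T$, we write $s(T)$ for the sequence of singular values. We write $\lambda(T)$ for the sequence of nonzero eigenvalues, repeated by algebraic multiplicity, ordered by decreasing modulus, and padded with zeros if there are only finitely many. For a sequence $a$ and a decreasing sequence $x\ge0$, put
$$(Ca)_n=\frac{a_1+\cdots+a_n}{n},\qquad (Gx)_n=(x_1\cdots x_n)^{1/n}.$$

Dykema, Figiel, Weiss and Wodzicki [2] proved that the equivalence
$$T\in\operatorname{Com}\mathcal J\iff C\lambda(T)\in\mathcal J\tag{1}$$
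holds for normal $T\in\mathcal J$, and asked about general $T$. Kalton [5] established (1) for all $T\in\mathcal J$ when $\mathcal J$ is *geometrically stable*, that is, when $Gx\in\mathcal J$ for each decreasing $x\ge 0$ in $\mathcal J$. Dykema and Kalton [3, Theorem 1.3] showed that, among countably generated ideals, the forward implication in (1) forces geometric stability. They also gave examples in which the backward implication fails.

The strongest later results we know of are due to Sukochev and Zanin [9]. The *logarithmic envelope* of $\mathcal J$ is
$$\mathcal L=\{T\text{ compact}: Gs(T)\le Gx\text{ for some decreasing }x\ge0\text{ in }\mathcal J\},$$
and $\mathcal J$ is *logarithmically closed* if $\mathcal L=\mathcal J$. They proved (1) for logarithmically closed ideals, and showed that these need not be geometrically stable. They also answered, for positive traces, Pietsch's question [8] of which traces are spectral. Loreaux and Weiss [6] then asked whether every trace satisfies $\tau(AB)=\tau(BA)$ whenever $AB,BA\in\mathcal J$, and, if not, which traces and ideals have this property. We treat all of these questions with no assumption on the ideal or the trace.

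In §1 we show that the quasi-nilpotent elements of $\mathcal J$ span exactly $\mathcal J\cap\operatorname{Com}\mathcal L$. The operators $AB-BA$ with $AB,BA\in\mathcal J$ span the same space. The proof rests on a direct sum of nilpotent matrices indexed by a forest, whose branching records the sudden drops in a sequence of singular values.

In §2 we find all eigenvalue sequences of elements of $\operatorname{Com}\mathcal J$. We deduce that the forward implication in (1) holds if and only if $\mathcal J$ is logarithmically closed. One might expect the same condition to be necessary for $\operatorname{Com}\mathcal J$ to have any description by eigenvalues, but this is false. For strictly positive decreasing $x$, let
$$\Lambda_n=\sum_{k=1}^n\log\frac{x_k}{x_n},\qquad \nu_n=n+\lfloor\Lambda_n\rfloor,\qquad (\Phi x)_n=\frac1n\sum_{n<k\le\nu_n}x_k.\tag{2}$$
We prove that such a description exists if and only if $\Phi x\in\mathcal J$ for every such $x\in\mathcal J$. This is also the exact condition for the backward implication in (1).

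In §3 we characterize the spectral traces on an arbitrary ideal, and show that they are precisely the traces with the property of Loreaux and Weiss. That property can fail even for a positive trace and compact $A$ and $B$.

## 1. The span of the quasi-nilpotents

We use the following published results.

**(A)** ([2, Theorem 5.6], [5, Theorem 3.1].) For normal $N$ in any ideal $\mathcal J$, these are equivalent: $N\in\operatorname{Com}\mathcal J$; $C\lambda(N)\in\mathcal J$; $|C\lambda(N)|\le z$ for some decreasing $z\in\mathcal J$.

**(B)** ([9, §5 and Theorems 7, 8].) The set $\mathcal L$ is the smallest logarithmically closed ideal containing $\mathcal J$. If $T\in\mathcal L$, then $\lambda(T)\in\mathcal L$ and $T-\lambda(T)\in\operatorname{Com}\mathcal L$. Moreover, $T\in\operatorname{Com}\mathcal L$ if and only if $C\lambda(T)\in\mathcal L$.

**(C)** ([3, Proposition 1.1], extending a theorem of Horn; see also [9, Lemma 13].) If $|\lambda|$ and $x$ decrease to zero and $G|\lambda|\le Gx$, then there is a compact operator $A$ with $\lambda(A)=\lambda$ and $s(A)\le x$.

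For $S,T\in\mathcal J$, write $S\equiv T$ when $S-T\in\operatorname{Com}\mathcal J$. If $V$ is an isometry, then $VTV^*\equiv T$. Hence $N\equiv\lambda(N)$ for normal $N\in\mathcal J$, and $S\oplus T\equiv S+T$ under any unitary identification of $\mathcal H\oplus\mathcal H$ with $\mathcal H$. If $x\in\mathcal J$, then its dilation $D_mx=(x_{\lceil n/m\rceil})_n$ is in $\mathcal J$. The dyadic blocks are
$$\Delta_k=\{n:2^k\le n<2^{k+1}\}\qquad(k\ge0).$$

**Lemma 1.1.** *Let $x\in\mathcal J$ be decreasing and let $|a|\le x$. Then $a\in\operatorname{Com}\mathcal J$ if and only if $Ca\in\mathcal J$. In particular, $a\in\operatorname{Com}\mathcal J$ if the sum of $a$ over every $\Delta_k$ is zero.*

*Proof.* Each term of $a$ with modulus greater than $x_n$ occurs among the first $n$ terms of both $a$ and $\lambda(a)$. Thus $|Ca-C\lambda(a)|\le2x$, and (A) applies. If the dyadic sums vanish, then $|Ca|\le D_2x$. ∎

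The next lemma provides the building blocks of our construction.

**Lemma 1.2.** *Let $0<r_1\le\cdots\le r_d$, and let $t_1,\dots,t_d\in\mathbb C$ satisfy $|t_i|\le r_i$. Define $W$ on $\mathbb C^d$ by $We_i=r_ie_{i+1}$ for $i<d$ and $We_d=0$. There are an invertible matrix $S$ and a vector $v$ such that*
$$SWS^{-1}=\operatorname{diag}\{t_i\}+W+\langle\,\cdot\,,e_d\rangle v,$$
*and*
$$\|S\|,\|S^{-1}\|\le2^d,\qquad\|v\|\le8^dr_d,\qquad\langle v,e_d\rangle=-\sum_{i=1}^dt_i.$$

*Proof.* In $\mathbb C[z]/(z^d)$, consider the monomial and Newton bases
$$f_i=\prod_{j<i}\frac z{r_j},\qquad g_i=\prod_{j<i}\frac{z-t_j}{r_j}\qquad(1\le i\le d).$$
Multiplication by $z$ has matrix $W$ in the first basis. Let the $i$th column of $S$ consist of the $g$–coordinates of $f_i$. Then $SWS^{-1}$ is the matrix of multiplication by $z$ in the second basis. Since $zg_i=t_ig_i+r_ig_{i+1}$ for $i<d$, this matrix differs from $\operatorname{diag}\{t_i\}+W$ only in its last column. Call the difference $v$. Taking traces gives the value of $\langle v,e_d\rangle$.

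For $j\le i<d$ we have
$$\frac{z-t_i}{r_i}f_j=\frac{r_jf_{j+1}-t_if_j}{r_i},\qquad\frac z{r_i}g_j=\frac{t_jg_j+r_jg_{j+1}}{r_i}.$$
In each expression, the moduli of the two coefficients have sum at most $2$. By induction, the $f$–coordinates of $g_i$ and the $g$–coordinates of $f_i$ both have $\ell^1$–norm at most $2^{i-1}$. Summing over the columns gives $\|S\|,\|S^{-1}\|\le2^d$. Finally, $\|v\|\le(4^d+2)r_d\le8^dr_d$. ∎

Say that a sequence $x$ *controls* $a$ if $x$ is strictly positive and decreasing, and
$$|a|\le x,\qquad|Ca|\le Gx.$$

The commutator constructions in [4], [2] and [3, Lemma 1.4] move partial sums along a binary tree. In the following proof the number of children of a vertex is instead proportional to the logarithm of the drop in $x$.

**Proposition 1.3.** *Suppose that $a$ is controlled by some $x\in\mathcal J$. Then there are compact operators $A$ and $B$ such that $AB$ is a quasi-nilpotent element of $\mathcal J$, $BA\in\operatorname{Com}\mathcal J$, and $AB\equiv a$.*

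*Proof.* Replace $x_n$ by $x_{2^k}$ for $n\in\Delta_k$. The new sequence lies between $x$ and $D_2x$, so it belongs to $\mathcal J$ and still controls $a$. We may thus assume that $x$ has a constant value $X_k$ on $\Delta_k$. Put
$$\sigma_n=\sum_{j\le n}a_j,\qquad d_k=\left\lfloor\log_8\frac{X_k}{X_{k+1}}\right\rfloor,\qquad M_k=\sum_{h<k}2^hd_h.$$
Call $k$ *regular* if $M_k<2^{k+1}$. Note that $0$ is regular.

We first arrange that the partial sums vanish just before each regular block. For regular $k$,
$$2^k\log\frac{(Gx)_{2^k}}{X_k}=\sum_{h<k}(2^{h+1}-1)\log\frac{X_h}{X_{h+1}}\le(2M_k+2^{k+1})\log8\le6\cdot2^k\log8.$$
Hence $|\sigma_{2^k-1}|\le\kappa2^kX_k$, where $\kappa=8^6+1$. Let $\gamma_k=\sigma_{2^k-1}$ if $k$ is regular, and $\gamma_k=0$ otherwise. In particular $\gamma_0=0$. Define
$$c_n=2^{-k}(\gamma_{k+1}-\gamma_k)\qquad(n\in\Delta_k).$$
Then $|c|\le3\kappa x$. For $n\in\Delta_k$, the $n$th partial sum of $c$ is a convex combination of $\gamma_k$ and $\gamma_{k+1}$, so $|Cc|\le2\kappa x$. By Lemma 1.1, $c\in\operatorname{Com}\mathcal J$. Thus $b=a-c$ satisfies
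$$b\equiv a,\qquad|b|\le(3\kappa+1)x,\qquad\sum_{n<2^k}b_n=0\quad(k\text{ regular}).\tag{3}$$

Next we make $\mathbb N$ into a forest whose roots are the elements of the regular blocks. Let $p$ be regular, and let $p'$ be the next regular index, with $p'=\infty$ if there is none. Put $I_p=\bigcup_{p\le k<p'}\Delta_k$. For $p<k<p'$ we have
$$\sum_{p\le h<k}2^hd_h=M_k-M_p>2^{k+1}-2^{p+1}=\sum_{p<h\le k}|\Delta_h|.$$
We can therefore treat $k=p+1,p+2,\dots$ in turn, for $k<p'$, and give each element of $\Delta_k$ a parent in $\Delta_p\cup\cdots\cup\Delta_{k-1}$, in such a way that no element of $\Delta_h$ receives more than $d_h$ children. This partitions $I_p$ into trees rooted in $\Delta_p$.

Let $F_n$ be the set of children of $n$. If $n\in\Delta_h$ and $m\in F_n$, then $x_m\le X_{h+1}\le8^{-d_h}X_h$. Thus
$$x_m\le8^{-|F_n|}x_n\quad(m\in F_n),\qquad\sum_{m\in F_n}x_m\le\frac{x_n}8.\tag{4}$$
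Consequently, the sum of $x$ over $n$ and all its descendants is at most $2x_n$. Let $t_n$ be the sum of $b$ over this same set, and put $\rho=2(3\kappa+1)x$. The sums converge absolutely, and
$$|t_n|\le\rho_n,\qquad b_n=t_n-\sum_{m\in F_n}t_m.\tag{5}$$

We claim that, for each regular $p$,
$$\sum_{n\in\Delta_p}t_n=\sum_{n\in I_p}b_n=0.$$
The first equality follows from the partition of $I_p$ into trees. If $p'<\infty$, the second follows from (3). If $p'=\infty$, then $\sum_{n\in I_p}x_n\le2^{p+1}X_p$, so $x$ is summable. By Carleman's inequality the decreasing sequence $Gx$ is summable, whence $|\sigma_n|\le n(Gx)_n\to0$. Since $\gamma_k=0$ for $k>p$, we get $\sum_nb_n=0$, and the claim again follows from (3).

Let $t'$ agree with $t$ at the roots and vanish elsewhere. The claim and Lemma 1.1 give
$$t'\in\operatorname{Com}\mathcal J.\tag{6}$$

We now construct the operators. For each nonempty $F_n$, list its elements as $m_1>\cdots>m_d$. Apply Lemma 1.2 on $\ell^2(F_n)$ to the weights $\rho_{m_i}$ and the numbers $t_{m_i}$. Denote the resulting objects by $W_n,S_n,v_n$, and write $\ell(n)=m_d$. By (4),
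$$\|W_n\|\le8^{-d}\rho_n,\qquad\|v_n\|\le\rho_n.$$
The matrices
$$A_n=\rho_n^{1/2}2^{-d}S_n,\qquad B_n=\rho_n^{-1/2}2^dW_nS_n^{-1}$$
have norm at most $\rho_n^{1/2}$. The sets $F_n$ partition the non-roots. Let $A$, $B$ and $W$ be the direct sums of the $A_n$, $B_n$ and $W_n$, extended by zero on the roots.

Then $A$ and $B$ are compact, and $BA=W$. The operator $AB$ is a direct sum of nilpotent matrices whose norms tend to zero, so it is quasi-nilpotent. Lemma 1.2 gives
$$AB=(t-t')+W+R,\qquad R=\bigoplus_n\langle\,\cdot\,,e_{\ell(n)}\rangle v_n.\tag{7}$$

The operator $W$ is the product of a partial isometry and $\operatorname{diag}\{\rho_n\}$, so $W\in\mathcal J$. Conjugation by a diagonal unitary with alternating signs on each $F_n$ takes $W$ to $-W$. Hence $W\in\operatorname{Com}\mathcal J$.

To treat $R$, define $Ye_n=v_n$ and $Ze_{\ell(n)}=e_n$ whenever $F_n\ne\emptyset$, and let $Y$ and $Z$ vanish on the remaining basis vectors. The $v_n$ are orthogonal and $\|v_n\|\le\rho_n$, so $Y\in\mathcal J$. Also $Z$ is a partial isometry. Therefore $R\in\mathcal J$ and
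$$R=YZ\equiv ZY=-\operatorname{diag}\Big\{\sum_{m\in F_n}t_m\Big\}.$$
Now (7) shows that $AB\in\mathcal J$, and (3), (5) and (6) give $AB\equiv b-t'\equiv a$. ∎

**Lemma 1.4.** *Suppose that $\mathcal J$ contains an operator of infinite rank. If $H\in\mathcal J\cap\operatorname{Com}\mathcal L$ is hermitian, then $\lambda(H)$ is controlled by some $x\in\mathcal J$.*

*Proof.* By (A), applied to $\mathcal L$, we have $|C\lambda(H)|\le y$ for a decreasing $y\in\mathcal L$. There is a decreasing $x'\ge0$ in $\mathcal J$ with $y\le Gy\le Gx'$. Take $x=x'+s(H)+x''$, where $x''\in\mathcal J$ is strictly positive and decreasing. ∎

**Theorem 1.5.** *Let $\mathcal J$ be any ideal. For $T\in\mathcal J$, the following are equivalent:*

1. *$C\lambda(T)\in\mathcal L$.*
2. *$T\in\operatorname{Com}\mathcal L$.*
3. *There are compact $A,B$ such that $AB$ is a quasi-nilpotent element of $\mathcal J$, $BA\in\operatorname{Com}\mathcal J$ and $T\equiv AB$.*
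4. *$T$ is a finite sum of quasi-nilpotent elements of $\mathcal J$.*
5. *$T$ is a finite sum of operators $AB-BA$, with $A,B\in B(\mathcal H)$ and $AB,BA\in\mathcal J$.*

*Proof.* Conditions 1 and 2 are equivalent by (B).

Assume 2. If $\mathcal J$ is the ideal of finite rank operators, then $\mathcal L=\mathcal J$ and we take $A=B=0$. Otherwise write $T=H_1+iH_2$ with $H_j$ hermitian. The space $\mathcal J\cap\operatorname{Com}\mathcal L$ is self-adjoint, so it contains both $H_j$. Lemma 1.4 and Proposition 1.3 give operators $A_j,B_j$ with $A_jB_j\equiv\lambda(H_j)\equiv H_j$. Then $A=A_1\oplus iA_2$ and $B=B_1\oplus B_2$ satisfy 3.

Condition 3 implies 5, because $T\equiv AB-BA$. To see that it implies 4, it suffices to show that $\operatorname{Com}\mathcal J$ is spanned by square-zero elements of $\mathcal J$. Every bounded operator is a finite sum of idempotents [7]. For $S\in\mathcal J$ and an idempotent $E$,
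$$SE-ES=(1-E)SE-ES(1-E),$$
and both terms on the right have square zero.

Finally, by (B), two elements of $\mathcal L$ with the same eigenvalue sequence differ by an element of $\operatorname{Com}\mathcal L$. This applies to a quasi-nilpotent operator and $0$. It also applies to $AB$ and $BA$, whose nonzero eigenvalues and algebraic multiplicities coincide (see [6, Lemma 3]). So each of 4 and 5 implies 2. ∎

For diagonal operators in singly generated ideals, a version of the implication from 2 to 4 is implicit in [3, Lemma 1.4]. That construction does not supply the factorization in 3.

## 2. Arbitrary ideals

We begin with the inverse eigenvalue problem for $\operatorname{Com}\mathcal J$.

**Theorem 2.1.** *Let $\lambda$ be a sequence whose moduli decrease to zero. Then $\lambda$ is an eigenvalue sequence of some $T\in\operatorname{Com}\mathcal J$ if and only if $\lambda\in\mathcal L$ and $C\lambda\in\mathcal L$.*

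*Proof.* Necessity follows from (B), since $\operatorname{Com}\mathcal J\subseteq\operatorname{Com}\mathcal L$. For sufficiency, use (C) to find $A\in\mathcal J$ with $\lambda(A)=\lambda$. By Theorem 1.5, $A\equiv Q$ for some quasi-nilpotent $Q\in\mathcal J$. Then $T=A\oplus(-Q)$ belongs to $\operatorname{Com}\mathcal J$ and has eigenvalue sequence $\lambda$. ∎

**Theorem 2.2.** *For any ideal $\mathcal J$, the following are equivalent:*

1. *$\mathcal J$ is logarithmically closed.*
2. *$\lambda(T)\in\mathcal J$ for all $T\in\mathcal J$.*
3. *Every $T\in\operatorname{Com}\mathcal J$ satisfies $C\lambda(T)\in\mathcal J$ for at least one ordering of its eigenvalues by decreasing modulus.*
4. *The equivalence (1) holds for all $T\in\mathcal J$.*

*Proof.* The equivalence of 1 and 2, and the implication from 1 to 4, are in [9]; they follow from (B) and (C). Clearly 4 implies 3. We suppose that 1 fails and disprove 3. As in [3], we use blocks of opposite signs, perturbed so that the ordering is unique.

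Choose a decreasing positive sequence $y\in\mathcal L\setminus\mathcal J$. The numbers $Y_k=(1+2^{-k})y_{2^k}$ are strictly decreasing. Put $\varepsilon_k=(Y_k-Y_{k+1})/3$. Let $\lambda_1=2Y_0$ and $\lambda_2=\lambda_3=-Y_0$, and for $k\ge2$ let
$$\lambda_n=\begin{cases}Y_k&\text{on the first quarter of }\Delta_k,\\-(Y_k-\varepsilon_k)&\text{on the middle half of }\Delta_k,\\Y_k-2\varepsilon_k&\text{on the last quarter of }\Delta_k.\end{cases}$$
The moduli decrease, and terms of equal modulus are equal. Thus $\lambda$ has no other ordering by decreasing modulus.

The first three terms sum to zero, as do the terms in each $\Delta_k$ with $k\ge2$. Hence, for $n\ge4$, both $|\lambda_n|$ and $|(C\lambda)_n|$ are at most $2(D_2y)_n$. So $\lambda,C\lambda\in\mathcal L$, and Theorem 2.1 provides $T\in\operatorname{Com}\mathcal J$ with $\lambda(T)=\lambda$.

Let $k\ge3$. If $n=2^k-1+i$ with $2^{k-3}<i\le2^{k-2}$, then
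$$(C\lambda)_n=\frac{iY_k}{n}\ge \frac{y_{2^k}}{16}.$$
Thus $s_{2^{k-3}}(C\lambda)\ge y_{2^k}/16$. It follows that $y_n\le16\,s_{\lceil n/16\rceil}(C\lambda)$ for $n\ge8$. Since $y\notin\mathcal J$, we conclude that $C\lambda\notin\mathcal J$. ∎

For countably generated ideals, logarithmic closedness coincides with geometric stability by [3], and Theorem 2.2 is then [3, Theorem 1.3]. In general, geometric stability cannot be substituted in condition 1, by [9, Theorem 36].

We turn to the backward implication in (1). The next lemma estimates the largest possible partial sums of a sequence controlled by $x$. An infimum of this kind is used in [3, Examples 1.5], and the quantity $\Lambda_n$ from (2) occurs in the estimates of [5] and [9].

**Lemma 2.3.** *Let $x$ be strictly positive and decreasing. Put $\theta_0=0$ and*
$$\theta_n=\inf_{m\ge1}\Big(m(Gx)_m+\Big|\sum_{k\le n}x_k-\sum_{k\le m}x_k\Big|\Big)\qquad(n\ge1).$$
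*Then $x$ controls the sequence $(\theta_n-\theta_{n-1})_n$, and every $a$ controlled by $x$ satisfies $|(Ca)_n|\le\theta_n/n$. Moreover,*
$$(\Phi x)_n\le\frac{\theta_n}n\le e\,x_n+(e+1)(\Phi x)_n.\tag{8}$$

*Proof.* We have $0\le\theta_n\le n(Gx)_n$ and $|\theta_n-\theta_{n-1}|\le x_n$, which proves the first assertion. The second follows by comparing the $n$th and $m$th partial sums of $a$.

Fix $n$. Write $\nu=\nu_n$ and $P=n(\Phi x)_n$, and let $f(m)$ be the expression under the infimum. Since $\nu\ge\Lambda_n$, the arithmetic–geometric mean inequality gives
$$\nu(Gx)_\nu=\nu e^{\Lambda_n/\nu}\Big(x_n^n\prod_{n<k\le\nu}x_k\Big)^{1/\nu}\le e(nx_n+P).$$
So $f(\nu)\le enx_n+(e+1)P$, which is the upper bound.

For the lower bound we show that $f(m)\ge P$ for all $m$. This is immediate if $m\ge\nu$. If $n\le m<\nu$, then $\Lambda_m\ge\Lambda_n\ge\nu-m$, and so
$$m(Gx)_m=mx_me^{\Lambda_m/m}\ge x_m\Lambda_m\ge\sum_{m<k\le\nu}x_k.$$
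Again $f(m)\ge P$. If $m<n$, apply the arithmetic–geometric mean inequality to $m$ copies of $(Gx)_m$ together with $x_{m+1},\dots,x_n$. This gives $f(m)\ge n(Gx)_n=f(n)\ge P$. ∎

**Theorem 2.4.** *For any ideal $\mathcal J$, the following are equivalent:*

1. *$\Phi x\in\mathcal J$ for every strictly positive decreasing $x\in\mathcal J$.*
2. *An operator $T\in\mathcal J$ belongs to $\operatorname{Com}\mathcal J$ if and only if $C\lambda(T)\in\mathcal L$. Equivalently, $\operatorname{Com}\mathcal J=\mathcal J\cap\operatorname{Com}\mathcal L$.*
3. *If $T\in\mathcal J$ and $C\lambda(T)\in\mathcal J$, then $T\in\operatorname{Com}\mathcal J$.*
4. *Whether $T\in\mathcal J$ belongs to $\operatorname{Com}\mathcal J$ depends only on its nonzero eigenvalues and their algebraic multiplicities.*
5. *Every quasi-nilpotent element of $\mathcal J$ belongs to $\operatorname{Com}\mathcal J$.*

*If $\mathcal J$ is generated by a single strictly positive decreasing sequence $u$, these conditions are equivalent to $\Phi u\in\mathcal J$.*

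*Proof.* Condition 2 implies both 3 and 4, and each of these implies 5.

Assume 5, and let $x\in\mathcal J$ be strictly positive and decreasing. Put $a_n=\theta_n-\theta_{n-1}$. By Lemma 2.3 and Proposition 1.3, $a$ is congruent to a quasi-nilpotent element of $\mathcal J$, so $a\in\operatorname{Com}\mathcal J$. Lemma 1.1 gives $Ca\in\mathcal J$. Since $0\le\Phi x\le Ca$ by (8), condition 1 follows.

Assume 1. Condition 2 is automatic for the finite rank ideal, so we exclude that case. It suffices to show that each hermitian $H\in\mathcal J\cap\operatorname{Com}\mathcal L$ is in $\operatorname{Com}\mathcal J$. By Lemma 1.4, some $x\in\mathcal J$ controls $\lambda(H)$. Lemma 2.3 yields
$$|C\lambda(H)|\le ex+(e+1)\Phi x\in\mathcal J.$$
Thus $H\in\operatorname{Com}\mathcal J$ by (A), and 2 holds.

Finally, suppose that $u$ generates $\mathcal J$ and that $\Phi u\in\mathcal J$. In the preceding paragraph we may enlarge $x$ to have the form $cD_mu$. As $\Phi(cx)=c\Phi x$, it is enough to show that $\Phi D_mu\in\mathcal J$. If $j=\lceil n/m\rceil$, then $\Lambda_n(D_mu)=m\Lambda_j(u)$, so $\nu_n(D_mu)\le m(\nu_j(u)+1)$. Therefore
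$$n(\Phi D_mu)_n\le m\big(2u_j+j(\Phi u)_j\big).$$
Since $j\le n$, we obtain $\Phi D_mu\le mD_m(2u+\Phi u)\in\mathcal J$. ∎

By Theorems 2.2 and 2.4, if the forward implication in (1) holds throughout an ideal, then so does the backward one. We finish this section with two applications of the criterion. The first concerns the ideals of [3, Examples 1.5], where a rapid growth condition was imposed on the gaps $p_{n+1}-p_n$.

**Example 2.5.** *Let $0=p_0<p_1<\cdots$ be integers, let $u_k=2^{-p_n}$ for $2^{p_{n-1}}\le k<2^{p_n}$, and let $\mathcal J$ be generated by $u$. The conditions of Theorem 2.4 hold if and only if $\sup_n(p_{n+1}-p_n)<\infty$.*

*Proof.* If the gaps are bounded, then $u_k$ is comparable to $1/k$, so $\mathcal J$ is geometrically stable and (1) holds.

Suppose that they are unbounded, and fix $m\in\mathbb N$. For $n\ge1$ write $N=2^{p_n}$ and $g=p_{n+1}-p_n$, and consider those $n$ for which $m+1+g/4<2^g$. The sequence $u$ is constant on $[N,2^gN)$. For $N\le j<(m+1)N$ we have $\Lambda_j\ge(N-1)g\log2\ge Ng/4$. Hence
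$$(\Phi u)_j\ge\frac{\lfloor Ng/4\rfloor}{(m+1)N}\,u_N$$
for these $mN$ values of $j$. So $s_{mN}(\Phi u)/u_N$ is unbounded as $n$ varies. This holds for every $m$, and therefore $\Phi u\notin\mathcal J$. ∎

In [9, Theorem 36] there is an ideal that is not logarithmically closed, but on which all *positive* traces are spectral. In view of §3, the next example has this property for all traces.

**Example 2.6.** *There is a singly generated ideal $\mathcal J$ that satisfies the conditions of Theorem 2.4 but is not logarithmically closed. It is not contained in the trace class, and $\operatorname{Com}\mathcal J\ne\mathcal J$.*

*Proof.* The generator $u$ will take a constant value $U_k$ on $\Delta_k$. Start with $k_1=0$ and $U_0=1$. Given $k_j$ and $U_{k_j}$, put $l_j=k_j+j+1$ and
$$U_{k_j+1}=\exp(-2^j)U_{k_j},\qquad U_{k+1}=U_k/4\quad(k_j<k<l_j).$$
Choose $k_{j+1}\ge l_j+3$ with $2^{k_{j+1}}U_{l_j}\ge1$, and set $U_k=U_{l_j}$ for $l_j\le k\le k_{j+1}$. This choice makes $u$ non-summable.

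Let $\Lambda(k)$ be the common value of $\Lambda_n(u)$ on $\Delta_k$. Then $\Lambda(0)=0$ and
$$\Lambda(k+1)-\Lambda(k)=(2^{k+1}-1)\log(U_k/U_{k+1}).$$
If $\Lambda(k_j)\le2^{k_j}$, it follows that
$$\Lambda(k)\le2^{k_j}+2^{l_j}+2^{l_j+1}\log4\le5\cdot2^{l_j}\qquad(k_j<k\le k_{j+1}).$$
In particular $\Lambda(k_{j+1})\le2^{k_{j+1}}$, so these estimates hold for all $j$ by induction.

Let $n\in\Delta_k$. If $l_j\le k\le k_{j+1}$, then $n(\Phi u)_n\le\Lambda(k)u_n\le5nu_n$. If $k_j<k<l_j$, then
$$n(\Phi u)_n\le\sum_{k\le h<l_j}2^hU_h+5\cdot2^{l_j}U_{l_j}\le7\cdot2^kU_k\le7nu_n.$$
Thus $\Phi u\le7u$, and Theorem 2.4 applies.

Now fix $i\ge0$, and for $j\ge i$ let $n=2^{k_j+1+i}$. Then $\Lambda_n\ge2^{k_j+j}$ and $u_n=4^{-i}u_{n/2^i}$. Hence
$$\frac{(Gu)_n}{u_{n/2^i}}\ge4^{-i}\exp(2^{j-i-1})\longrightarrow\infty\qquad(j\to\infty).$$
So $Gu\notin\mathcal J$. By [3, Theorem 1.3] and Theorem 2.2, $\mathcal J$ is not logarithmically closed. Since $Cu\ge Gu$, we also have $u\notin\operatorname{Com}\mathcal J$. ∎

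## 3. Spectral traces

By a *trace* on $\mathcal J$ we mean any linear functional that annihilates $\operatorname{Com}\mathcal J$; neither positivity nor continuity is required. As in [3], a trace is *spectral* if its value at each operator is determined by the nonzero eigenvalues and their algebraic multiplicities.

For positive traces, the equivalence of conditions 1, 2 and 6 below follows from [9, Theorem 10]. That 1 implies 4 was observed in [6].

**Theorem 3.1.** *Let $\tau$ be a trace on any ideal $\mathcal J$. The following are equivalent:*

1. *$\tau$ is spectral.*
2. *$\tau(T)=\tau(\lambda(T))$ whenever both $T$ and $\lambda(T)$ belong to $\mathcal J$.*
3. *$\tau$ vanishes on the quasi-nilpotent elements of $\mathcal J$.*
4. *$\tau(AB)=\tau(BA)$ whenever $A,B\in B(\mathcal H)$ and $AB,BA\in\mathcal J$.*
5. *The assertion in 4 holds for compact $A$ and $B$.*
6. *$\tau$ extends to a trace on $\mathcal L$.*

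*In that case, every such extension $\tilde\tau$ satisfies $\tau(T)=\tilde\tau(\lambda(T))$ for all $T\in\mathcal J$.*

*Proof.* The implications $1\Rightarrow2\Rightarrow3$ are immediate. So are $1\Rightarrow4\Rightarrow5$, since $AB$ and $BA$ have the same eigenvalue sequence.

Assume either 3 or 5. Let $T\in\mathcal J\cap\operatorname{Com}\mathcal L$, and take $A,B$ as in condition 3 of Theorem 1.5. Then $\tau(T)=\tau(AB)$. This is zero under 3 because $AB$ is quasi-nilpotent, and under 5 because $BA\in\operatorname{Com}\mathcal J$. Hence the formula
$$\tilde\tau(T+R)=\tau(T)\qquad(T\in\mathcal J,\ R\in\operatorname{Com}\mathcal L)$$
defines a linear functional on $\mathcal J+\operatorname{Com}\mathcal L$. Any linear extension of it to $\mathcal L$ is a trace, which proves 6.

If 6 holds, then (B) gives $\tau(T)=\tilde\tau(\lambda(T))$ for all $T\in\mathcal J$. This proves 1 and the last assertion. ∎

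**Corollary 3.2.** *For any ideal $\mathcal J$, the following are equivalent:*

1. *Every trace on $\mathcal J$ is spectral.*
2. *Every trace on $\mathcal J$ satisfies $\tau(AB)=\tau(BA)$ whenever $AB,BA\in\mathcal J$.*
3. *$\Phi x\in\mathcal J$ for every strictly positive decreasing $x\in\mathcal J$.*

*Proof.* The common kernel of all traces is $\operatorname{Com}\mathcal J$. Now combine condition 3 of Theorem 3.1 with condition 5 of Theorem 2.4. ∎

Thus Example 2.5, with unbounded gaps, gives a negative answer to [6, Question 1]. Theorem 3.1 and Corollary 3.2 give the characterizations of traces and of ideals requested there. We close by showing that positivity does not restore the property. The trace used is of the tail-sum type studied in [1].

**Example 3.3.** *There are a positive trace $\tau$ on a singly generated ideal $\mathcal J$, and compact operators $A,B$ with $AB,BA\in\mathcal J$, such that $\tau(AB)\ne\tau(BA)$.*

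*Proof.* Put $\varepsilon_n=\exp(-n^2)$, let $u_k=\varepsilon_n$ for $n!\le k<(n+1)!$, and let $\mathcal J$ be generated by the summable sequence $u$. Set
$$m_n=\lfloor\sqrt n\rfloor\,n!,\qquad w_n=(n+1)!\,\varepsilon_n.$$
Then $m_n/n!\to\infty$, $m_n\varepsilon_n/w_n\to0$ and $w_{n+1}/w_n\to0$.

For positive $T\in\mathcal J$, write $R_m(T)=\sum_{k>m}s_k(T)$. Since $s(T)\le cD_ru$ for some $c$ and $r$, these limits imply
$$R_{m_n}(T)=O(w_n),\qquad R_{m_n}(T)-R_{2m_n}(T)=o(w_n).$$
For positive $S,T\in\mathcal J$, Ky Fan's maximum principle and the additivity of the usual trace give
$$R_{2m}(S+T)\le R_m(S)+R_m(T)\le R_m(S+T).$$
Fix a free ultrafilter $\omega$. The functional $\tau(T)=\lim_\omega R_{m_n}(T)/w_n$ is then additive, positively homogeneous and unitarily invariant on the positive elements of $\mathcal J$. It therefore extends to a positive trace.

Let $a_k=\theta_k-\theta_{k-1}$, with $\theta$ obtained from Lemma 2.3 for $x=u$. By Carleman's inequality, $\theta_k\le k(Gu)_k\to0$, so $\sum_{k>m}a_k=-\theta_m$. Apply the definition of $\tau$ to the positive and negative parts of $a$. As in Lemma 1.1, rearranging either part changes its $m_n$th tail by at most $2m_n\varepsilon_n=o(w_n)$. Consequently
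$$\tau(a)=-\lim_\omega\theta_{m_n}/w_n.$$

For $n\ge3$ we have $\Lambda_{m_n}\ge(n!-1)(2n-1)\ge(n+1)!$. By (8),
$$\theta_{m_n}\ge\big((n+1)!-1-m_n\big)\varepsilon_n,$$
so $\tau(a)\le-1$. Proposition 1.3 now supplies compact $A$ and $B$ with $\tau(AB)=\tau(a)\ne0=\tau(BA)$. ∎

## References

[1] S. Albeverio, D. Guido, A. Ponosov and S. Scarlatti, *Singular traces and compact operators*, J. Funct. Anal. **137** (1996), 281–302.

[2] K. Dykema, T. Figiel, G. Weiss and M. Wodzicki, *Commutator structure of operator ideals*, Adv. Math. **185** (2004), 1–79.

[3] K. J. Dykema and N. J. Kalton, *Spectral characterization of sums of commutators II*, J. Reine Angew. Math. **504** (1998), 127–137.

[4] N. J. Kalton, *Trace-class operators and commutators*, J. Funct. Anal. **86** (1989), 41–74.

[5] N. J. Kalton, *Spectral characterization of sums of commutators I*, J. Reine Angew. Math. **504** (1998), 115–125.

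[6] J. Loreaux and G. Weiss, *Traces on ideals and the commutator property*, arXiv:1712.06702.

[7] C. Pearcy and D. Topping, *Sums of small numbers of idempotents*, Michigan Math. J. **14** (1967), 453–465.

[8] A. Pietsch, *Traces and shift invariant functionals*, Math. Nachr. **145** (1990), 7–43.

[9] F. Sukochev and D. Zanin, *Which traces are spectral?*, Adv. Math. **252** (2014), 406–428; arXiv:1311.0937.
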